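\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}

\newcommand{\Q}{\mathbb Q}
\newcommand{\lib}{\mathbb L}
\newcommand{\libc}{\widehat{\mathbb L}}
\newcommand{\fL}{\mathfrak L}
\newcommand{\tL}{\widetilde{\mathfrak L}}
\newcommand{\bL}{\overline{\mathfrak L}}
\newcommand{\ctimes}{\mathbin{\widehat\otimes}}
\newcommand{\DGL}{\mathbf{DGL}}
\newcommand{\SSet}{\mathbf{SimpSet}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\MC}{MC}

\title{Lie models of simplicial sets\\ by normalization and acyclic models}
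\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the five main theorems of Buijs, F\'elix, Murillo and Tanr\'e on Lie models of simplicial sets. The cosimplicial Lie algebra $\fL_\bullet$ is built by one induction, in which the Dold--Kan projector takes care of the codegeneracies. The same projector produces a natural quasi-isomorphism from the reduced model of any simplicial set to Quillen's Lie algebra. The comparison with Sullivan's realization is read off a bisimplicial set, and the Malcev completion of the fundamental group is read off the model of the triangle. No homotopy transfer, minimal models or model structures on Lie algebras are used.
\end{abstract}

\section*{Introduction}

Lawrence and Sullivan \cite{LS} described a complete differential graded Lie algebra (DGL in what follows) generated by the three cells of an interval, and asked what takes its place for other cell complexes. For simplicial sets, Buijs, F\'elix, Murillo and Tanr\'e answered this question with the five theorems of \cite{BFMT1}. Our purpose is to prove all five by elementary means.

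Let $\fL_n$ be the free complete Lie algebra on the desuspended simplicial chains of $\Delta^n$. Following \cite{BFMT1}, a \emph{sequence of compatible models} is a choice of a differential on each $\fL_n$ such that the vertices are Maurer--Cartan elements, the linear part is the simplicial boundary, and the cofaces are DGL morphisms.

\begin{thmA}
There is a sequence of compatible models, unique up to isomorphism, and its cofaces are part of a cosimplicial DGL structure $\fL_\bullet$.
\end{thmA}

This structure defines the model $\fL(K)=\varinjlim_{\Delta^n\to K}\fL_n$ of a simplicial set $K$ and the realization $\langle L\rangle=\DGL(\fL_\bullet,L)$ of a DGL $L$.

\begin{thmB}
The functor $\fL\colon\SSet\to\DGL$ is left adjoint to $\langle\,\cdot\,\rangle$.
\end{thmB}

The other three theorems identify these functors. A vertex $a$ of $K$ gives the twisted differential $\partial_a=\partial+\ad_a$ on $\fL(K)$. We write $\lambda$ for Quillen's functor \cite{Qu}, $\mathcal C^*$ for the cochain functor and $\langle\,\cdot\,\rangle_S$ for Sullivan's realization.

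\begin{thmC}
Let $K$ be a $1$-connected finite simplicial complex and $Y$ the associated $2$-reduced simplicial set. For every vertex $a$ there is a DGL quasi-isomorphism $(\fL(K),\partial_a)\to\lambda(Y)$. Hence $H_n(\fL(K),\partial_a)\cong\pi_{n+1}(K)\otimes\Q$ for $n\ge1$.
\end{thmC}

\begin{thmD}
For a non-negatively graded DGL $L$ of finite type, the simplicial sets $\langle L\rangle$ and $\langle\mathcal C^*(L)\rangle_S$ are homotopy equivalent.
\end{thmD}

\begin{thmE}
For a connected finite simplicial complex $K$ and any vertex $a$, $H_0(\fL(K),\partial_a)$ is the Malcev Lie algebra of $\pi_1(K)$.
\end{thmE}

In \cite{BFMT1}, Theorem A takes two constructions. Inductive models come first. Models invariant under the symmetric groups are then built to obtain the codegeneracies, which are carried over by uniqueness. The other standard route transfers the product of polynomial forms along Dupont's contraction \cite{CG,Ba,RN,BFMT2}. The proofs of Theorems C, D and E in \cite{BFMT1} all go through this transfer and through Lie coalgebras. In addition, Theorem C uses Majewski's theorem \cite{Ma}, and Theorem E uses Sullivan's description of the Malcev completion and an analysis of inverse limits.

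Later work has improved on this. By transfer, $\langle L\rangle$ is a deformation retract of the Maurer--Cartan space of any complete $L$ \cite{Ba,RN,BFMT2}. F\'elix, Fuentes and Murillo \cite{FFM} compare $\langle L\rangle$ with Quillen's realization and deduce the Baues--Lemaire conjecture. Berglund \cite{Be} compares the Maurer--Cartan space directly with Quillen's chain of equivalences.

We use none of these results. Our main observation is that the Dold--Kan projector can be written with simplicial maps that fix the vertex $0$. It then commutes with $\partial_{a_0}$, and applying it once in the inductive construction makes the codegeneracies DGL morphisms. With the same projector, the map of Theorem C is defined one simplex at a time, and its associated graded map is the Eilenberg--Zilber shuffle map. Theorem E then requires only the formula for the triangle. Theorem D reduces to a lifting lemma and a change of generators in $\fL_n$.

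Several ingredients are borrowed, and we reprove them where needed.
\begin{itemize}
\item The description of the interval by the gauge action goes back to \cite{LS}. The formula for the triangle, the use of a horn in the inductive step and the subalgebra $\tL$ below come from \cite[\S2, \S5]{BFMT1}.
\item Acyclic models are due to Eilenberg and Mac Lane \cite{EM}, and were applied to infinity structures on chains by Sullivan \cite{Su}. Theorem \ref{quillen} is a Lie analogue of the constructions of Adams \cite{Ad} and Szczarba \cite{Sz}.
\item The bisimplicial argument is the usual way of comparing cosimplicial and simplicial resolutions \cite{DK}.
\item Our proof of Theorem E is close to the identification, by F\'elix and Tanr\'e \cite{FT}, of $\langle L\rangle$ with a bar construction when $L=L_0$.
\end{itemize}

Section \ref{s1} fixes conventions and recalls the interval. Theorems A and B are proved in Sections \ref{s2} and \ref{s3}. Section \ref{s4} removes the vertices from the model of a connected complex. Sections \ref{s5}, \ref{s6} and \ref{s7} prove Theorems C, D and E.

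\section{Complete Lie algebras and the model of the interval}\label{s1}

We work over $\Q$. As in \cite{BFMT3}, a DGL is a $\mathbb Z$-graded differential Lie algebra with a filtration by subcomplexes $L=F^1\supset F^2\supset\cdots$ such that $[F^p,F^q]\subset F^{p+q}$ and $L=\varprojlim L/F^q$. Morphisms preserve filtrations, and $\gr^q=F^q/F^{q+1}$. This includes the Lie algebras that are complete for their lower central series, with all morphisms between them.

The free complete Lie algebra $\libc(V)=\prod_{q\ge1}\lib^q(V)$ is filtered by bracket length. The \emph{linear part} of an element or a map is its reduction modulo $F^2$. Subalgebras and ideals are understood to be closed. Three elementary facts will be used repeatedly.

\begin{itemize}
\item[(F1)] If $C$ is a complete filtered complex and $H_j(\gr^qC)=0$ for all $q$, then $H_j(C)=0$: subtract from a cycle boundaries of increasing filtration, and sum. Applied to a mapping cone, this shows that a filtered map inducing quasi-isomorphisms on all $\gr^q$ is a quasi-isomorphism.
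\item[(F2)] We have $\lib^q(V)=\mathrm{Lie}(q)\otimes_{\Sigma_q}V^{\otimes q}$, and $\mathrm{Lie}(q)\otimes_{\Sigma_q}-$ is exact. Hence $H(\lib^q(V))=\lib^q(H(V))$ for every complex $V$.
\item[(F3)] A morphism of free complete Lie algebras with bijective linear part is an isomorphism.
\end{itemize}

An element $z\in L_{-1}$ is \emph{Maurer--Cartan} if $\partial z=-\frac12[z,z]$. Then $\partial_z=\partial+\ad_z$ satisfies $\partial_z^2=\partial^2$, and it agrees with $\partial$ on $\gr L$.

Adjoin to $L$ an element $\delta$ of degree $-1$ with $[\delta,\delta]=0$ and $[\delta,v]=\partial v$. The Maurer--Cartan equation becomes $[\delta+z,\delta+z]=0$. So the group $L_0$, with the Baker--Campbell--Hausdorff product $x*y=\log(e^xe^y)$, acts on the set $\MC(L)$ of its solutions by $\delta+x\cdot z=e^{\ad_x}(\delta+z)$. Explicitly, this \emph{gauge action} is
\begin{equation}\label{gauge}
x\cdot z=z-\frac{e^{\ad_x}-1}{\ad_x}(\partial_zx).
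\end{equation}
The operator in \eqref{gauge} is invertible. Thus $x\cdot z=z$ if and only if $\partial_zx=0$.

Now take the DGL freely generated by a Maurer--Cartan element $a_1$, an element $a_{01}$ of degree $0$, and $\partial a_{01}$. Put $a_0=a_{01}\cdot a_1$. This is a Maurer--Cartan element with linear part $a_1-\partial a_{01}$. By (F3), our DGL is $\libc(a_0,a_1,a_{01})$, and \eqref{gauge} gives
\begin{equation}\label{interval}
\partial_{a_1}a_{01}=\frac{\ad_{a_{01}}}{e^{\ad_{a_{01}}}-1}(a_1-a_0).
\end{equation}
This is the Lawrence--Sullivan interval.

\section{Compatible models of $\mathbf\Delta$ and the cosimplicial structure}\label{s2}

For a simplicial set $K$, let $(V(K),d)$ be its desuspended complex of normalized chains. An $n$-simplex $\tau$ gives an element $a_\tau$ of degree $n-1$, which is zero when $\tau$ is degenerate, and $da_\tau=\sum_i(-1)^ia_{d_i\tau}$. Let $\widetilde V(K)\subset V(K)$ be the subcomplex of reduced chains. It is spanned by the differences of vertices and the simplices of positive dimension.

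We consider the functors to complete graded Lie algebras
$$\fL(K)=\libc(V(K)),\qquad \tL(K)=\libc(\widetilde V(K))\subset\fL(K).$$
Section \ref{s3} will show that this agrees with the notation of the introduction. We write $\fL_n=\fL(\Delta^n)$, $x_n=a_{0\dots n}$, and $\dot\Delta^n$ for the boundary of $\Delta^n$. The cofaces and codegeneracies are $\delta_i$ and $\sigma_i$.

Let $E$ be a functor from simplicial sets to vector spaces. Call $u\in E(\Delta^n)$ \emph{normalized} if it is killed by all the codegeneracies $\sigma_i\colon\Delta^n\to\Delta^{n-1}$. In that case $\tau_*u=0$ for every degenerate simplex $\tau\colon\Delta^n\to K$. Therefore $a_\tau\mapsto\tau_*u$ is a well defined natural map $V(K)_{n-1}\to E(K)$.

For $0\le i<n$, let $p_i=\delta_{i+1}\sigma_i\colon\Delta^n\to\Delta^n$. It sends the vertex $i+1$ to $i$ and fixes the others. In particular it \emph{fixes the vertex $0$}, and it maps $\dot\Delta^n$ to itself. The Dold--Kan projector on $E(\Delta^n)$ is
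$$P=(1-p_{n-1})\cdots(1-p_1)(1-p_0).$$

\begin{lemma}\label{proj}
For every $u\in E(\Delta^n)$, the element $Pu$ is normalized. If $u$ is normalized, then $Pu=u$.
\end{lemma}

\begin{proof}
Since $\sigma_ip_i=\sigma_i$, the image of $1-p_i$ is killed by $\sigma_i$. For $j<i$, the map $\sigma_jp_i$ identifies the vertices $j$ and $j+1$, so it has the form $g\sigma_j$. Hence $1-p_i$ preserves $\ker\sigma_j$, and the first claim follows. For the second, every $p_i$ kills a normalized element.
\end{proof}

\begin{theorem}\label{exist}
There is a differential $\partial$ on $\fL(K)$, natural in the simplicial set $K$, which has linear part $d$, makes the vertices Maurer--Cartan elements, and satisfies:
\begin{itemize}
\item[(i)] $\partial x_1$ is given by \eqref{interval}, and $\partial_{a_0}x_2=a_{01}*a_{12}*(-a_{02})$;
\item[(ii)] $\partial_{a_0}x_n\in\tL(\dot\Delta^n)$ for $n\ge2$;
\item[(iii)] $\partial_a$ preserves $\tL(K)$ for every vertex $a$ of $K$.
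\end{itemize}
\end{theorem}

\begin{proof}
We choose normalized elements $\partial x_n\in\fL_n$ by induction on $n$, and set $\partial a_\tau=\tau_*\partial x_n$ for every $n$-simplex $\tau$. After step $n$, this defines a natural derivation of $\fL(K)$ for all $K$ of dimension at most $n$. Its square is zero as soon as $\partial^2x_m=0$ for $m\le n$. For $n=0$ we use the Maurer--Cartan equation. For $n=1$ we use \eqref{interval}, which gives a normalized element because $\sigma_0$ kills $a_{01}$ and $a_1-a_0$.

At each step, (iii) follows from (i) and (ii). Indeed, for vertices $a$ and $b$, the derivation $\partial_a-\partial_b=\ad_{a-b}$ preserves $\tL(K)$. So for each generator of $\tL(K)$ we may use whichever vertex we like. We conclude by \eqref{interval}, (ii) and the identity $\partial_a(b-a)=-\frac12[b-a,b-a]$.

Let $n\ge2$. We first find a $\partial_{a_0}$-cycle $c\in\tL(\dot\Delta^n)$ with linear part $dx_n$.

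For $n=2$, take $c=a_{01}*a_{12}*(-a_{02})$. Since $a_{ij}\cdot a_j=a_i$, we have $c\cdot a_0=a_0$, that is, $\partial_{a_0}c=0$. Both codegeneracies kill $c$, so here $Pc=c$.

For $n\ge3$, let $y=a_{0\dots n-1}$, and let $\Lambda\subset\dot\Delta^n$ be the horn that omits this face. By (ii), the cycle $\partial_{a_0}y$ lies in $\tL(\Lambda)$. The complex $\widetilde V(\Lambda)$ is acyclic, hence so is $(\tL(\Lambda),\partial_{a_0})$, by (F1) and (F2). Choose $\Gamma\in\tL(\Lambda)$ with $\partial_{a_0}\Gamma=\partial_{a_0}y$, and take $c=(-1)^n(y-\Gamma)$. The linear part of $c$ is a top-dimensional cycle of $\dot\Delta^n$ in which $y$ has coefficient $(-1)^n$. It is therefore $dx_n$.

In both cases we define
$$\partial x_n=Pc-[a_0,x_n].$$
This element is normalized, by Lemma \ref{proj} and because $x_n$ is normalized. Its linear part is $Pdx_n=dPx_n=dx_n$. The $p_i$ restrict to self-maps of $\dot\Delta^n$ that fix $a_0$. So $P$ preserves $\tL(\dot\Delta^n)$ and commutes there with $\partial_{a_0}$. This gives (ii), and also
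$$\partial^2x_n=\partial_{a_0}^2x_n=\partial_{a_0}Pc=P\partial_{a_0}c=0.\qedhere$$
\end{proof}

By naturality, $\fL_\bullet$ is a cosimplicial DGL and a sequence of compatible models. This proves Theorem A except for uniqueness, which is Proposition \ref{unique}.

\section{The model and realization functors}\label{s3}

\begin{proof}[Proof of Theorem B]
A morphism $f\colon\fL(K)\to L$ gives the simplicial map $\tau\mapsto f\tau_*$ from $K$ to $\langle L\rangle$. Conversely, let $\tau\mapsto f_\tau$ be a simplicial map. Put $f(a_\tau)=f_\tau(x_n)$ for each $n$-simplex $\tau$. This vanishes on degenerate simplices, so it defines a Lie morphism $f$. We have $f\tau_*=f_\tau$, as one sees on generators. Since $\partial a_\tau=\tau_*\partial x_n$, the morphism $f$ commutes with the differentials. Hence
$$\DGL(\fL(K),L)\cong\SSet(K,\langle L\rangle)=\varprojlim_{\Delta^n\to K}\DGL(\fL_n,L).$$
This is the adjunction. It also identifies $\fL(K)$ with $\varinjlim_{\Delta^n\to K}\fL_n$.
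\end{proof}

The following lemma serves both for uniqueness and for Theorem D.

\begin{lemma}\label{lift}
Let $M$ be a DGL and $I$ a differential ideal, with the induced filtration, such that $H_{n-2}(\gr^qI)=0$ for all $q$. Let $f\colon\fL_n\to M$ be a morphism of complete graded Lie algebras that commutes with the differentials on $\fL(\dot\Delta^n)$. If $e=\partial f(x_n)-f(\partial x_n)$ lies in $I$, then $f$ becomes a DGL morphism after adding a suitable element of $I$ to $f(x_n)$.
\end{lemma}

\begin{proof}
Suppose $e\in F^qI$. The $f$-derivation $\theta=\partial f-f\partial$ sends $x_n$ to $e$ and kills the other generators. Hence it kills $dx_n$ and maps $F^2\fL_n$ into $F^{q+1}I$. Since $\partial\theta=-\theta\partial$, we get $\partial e=-\theta(\partial x_n)\in F^{q+1}I$. So there is $b\in F^qI$ with $e-\partial b\in F^{q+1}I$.

Replace $f(x_n)$ by $f(x_n)-b$. This changes $f(\partial x_n)$ by an element of $F^{q+1}I$, because $x_n$ occurs in $\partial x_n$ only inside brackets. The new error thus lies in $F^{q+1}I$. The successive corrections converge.
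\end{proof}

\begin{proposition}\label{unique}
For any sequence of compatible models $(\fL_n,\partial')$, there are isomorphisms $\psi_n\colon(\fL_n,\partial)\to(\fL_n,\partial')$ that commute with the cofaces and have the identity as linear part.
\end{proposition}

\begin{proof}
Take $\psi_0=\mathrm{id}$. For $n\ge1$, the $\psi_m$ with $m<n$ determine $\psi_n$ on $\fL(\dot\Delta^n)$. Send $x_n$ provisionally to $x_n$. The error lies in $I=F^2\fL_n$. By (F2), for $q\ge2$ we have $H(\gr^qI)=\lib^q(a_0)$, which is concentrated in degree $-q<n-2$. Apply Lemma \ref{lift} and (F3).
\end{proof}

Conjugating the codegeneracies by the $\psi_n$ makes any sequence of compatible models cosimplicial, and Theorem A is proved. The $\psi_n$ fix the vertices and identify the models of all subcomplexes of $\Delta^n$. So it suffices to prove Theorems C and E for the differential of Theorem \ref{exist}. Our proof of Theorem D will apply unchanged to any sequence of compatible models, with any cosimplicial structure extending its cofaces.

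\section{The reduced model of a connected complex}\label{s4}

For any simplicial set $K$, let $\bL(K)$ be the quotient of $\fL(K)$ by the ideal generated by the vertices. Then $\bL(K)=\libc(V^+(K))$, where $V^+(K)=V(K)/V(K)_{-1}$. The differential $\partial$ and all the $\partial_a$ induce the same differential on this quotient. By Theorem \ref{exist}, it satisfies
\begin{equation}\label{reduced}
\partial x_1=0,\qquad \partial x_2=a_{01}*a_{12}*(-a_{02}),\qquad \partial x_n\in\bL(\dot\Delta^n).
\end{equation}

\begin{proposition}\label{reduce}
Let $K\to Y$ be a weak equivalence, where $Y$ has a single vertex. For every vertex $a$ of $K$, the induced morphism $(\fL(K),\partial_a)\to\bL(Y)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Denote the vertex of $Y$ by $a$ as well. The map $(\fL(K),\partial_a)\to(\fL(Y),\partial_a)$ is a quasi-isomorphism by (F1) and (F2). Put $W=\widetilde V(Y)$, so that $\fL(Y)=\libc(\Q a\oplus W)$. The subalgebra $\libc(W)$ is stable under $\partial_a$ by Theorem \ref{exist}(iii), and it maps isomorphically onto $\bL(Y)$. It remains to see that its inclusion in $(\fL(Y),\partial_a)$ is a quasi-isomorphism.

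The Poincar\'e--Birkhoff--Witt retraction of a tensor algebra onto the free Lie algebra preserves length and commutes with Lie derivations. Our inclusion is therefore a retract of the inclusion of completed tensor algebras $\widehat T(W)\subset\widehat T(\Q a\oplus W)$, in which $\partial_aa=a^2$.

A complement of $\widehat T(W)$ is the subcomplex $J$ spanned topologically by the words containing $a$. Such a word is uniquely $ua^kv$, where $k\ge1$, $u$ does not contain $a$, and $v$ does not begin with $a$. The differential preserves these conditions on $u$ and $v$. Thus $J$ is a completed tensor product of three complexes. The middle one has basis $a,a^2,\dots$ and differential $a^{2j-1}\mapsto a^{2j}\mapsto0$. It is contracted by $a^{2j}\mapsto a^{2j-1}$, $a^{2j-1}\mapsto0$. This contraction lowers length by only one, so it induces a contraction of $J$.
\end{proof}

\section{Comparison with the Quillen functor}\label{s5}

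We recall the definition of $\lambda$, with the conventions of \cite[Chapter V]{GJ} for Kan's loop group. The group $G(K)_n$ is generated by symbols $[\tau]$, $\tau\in K_{n+1}$, with the sole relations $[s_0\rho]=1$. It is free, and
$$d_0[\tau]=[d_1\tau][d_0\tau]^{-1},\qquad d_i[\tau]=[d_{i+1}\tau]\quad(i\ge1),\qquad s_i[\tau]=[s_{i+1}\tau].$$
These formulas make sense for every $K$: they define the loop group of $K$ with its vertices collapsed to a point.

The primitive elements of the completed group algebra of $G(K)_n$ form the free complete Lie algebra on the elements $\log[\tau]$, and $\log(gh)=\log g*\log h$ \cite[Appendix A]{Qu}. We obtain a simplicial Lie algebra. Its normalized chain complex, with the shuffle bracket, is $\lambda(K)$.

The normalized chain functor $N$ is exact and preserves products. So $\lambda(K)$ is complete, and $\gr^q\lambda(K)=N\lib^q(A)$, where $A=G(K)_{\mathrm{ab}}\otimes\Q$. The formulas above show that $a_\tau\mapsto(-1)^{|a_\tau|}[\tau]$ is an isomorphism of complexes $V^+(K)\cong NA$.

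By the Eilenberg--Zilber theorem, the shuffle map $(NA)^{\otimes q}\to N(A^{\otimes q})$ is a $\Sigma_q$-equivariant quasi-isomorphism. Applying $\mathrm{Lie}(q)\otimes_{\Sigma_q}-$, as in \cite[Part I, \S4]{Qu}, we find that the Lie morphism extending $V^+(K)\cong NA$ gives quasi-isomorphisms
\begin{equation}\label{EZ}
\lib^q(V^+(K))\stackrel{\simeq}{\longrightarrow}\gr^q\lambda(K).
\end{equation}
The homology of $V^+(\Delta^n)$ is concentrated in degree $0$. By \eqref{EZ}, (F2) and (F1),
\begin{equation}\label{acyclic}
H_j(\lambda(\Delta^n))=0\qquad\text{for } j\ge1.
\end{equation}

\begin{theorem}\label{quillen}
There is a DGL quasi-isomorphism $\varphi\colon\bL(K)\to\lambda(K)$, natural in the simplicial set $K$.
\end{theorem}

\begin{proof}
We choose normalized elements $\varphi(x_n)\in\lambda(\Delta^n)_{n-1}$ by induction, and set $\varphi(a_\tau)=\tau_*\varphi(x_n)$. We start with $\varphi(x_1)=\log[01]$, which is a normalized cycle.

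Let $n\ge2$. By \eqref{reduced} and the induction hypothesis, $z=\varphi(\partial x_n)$ is already defined, and it is a normalized cycle of degree $n-2$ in $\lambda(\Delta^n)$. It is also a boundary. For $n\ge3$ this is \eqref{acyclic}. For $n=2$, formula \eqref{reduced} gives $z=\log([01][12][02]^{-1})$. With $t=[012]$, the element $g=(s_0d_1t)\,t^{-1}$ satisfies $d_0g=[01][12][02]^{-1}$ and $d_1g=1$, so $z$ is the boundary of $\log g$.

Write $z=\partial u$ and set $\varphi(x_n)=Pu$. By Lemma \ref{proj}, this element is normalized and $\partial Pu=Pz=z$. This completes the construction.

The linear part of $\varphi$ is a natural chain endomorphism of $V^+(K)\cong\gr^1\lambda(K)$. Since $V^+(\Delta^n)_{n-1}=\Q x_n$, it multiplies all $n$-simplices by one scalar $c_n$. We have $c_1=1$. For $n\ge2$ we have $dx_n\neq0$ in $V^+(\Delta^n)$, which forces $c_n=c_{n-1}$. So the linear part is the identity, and $\gr^q\varphi$ is the map \eqref{EZ}. By (F1), $\varphi$ is a quasi-isomorphism.
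\end{proof}

\begin{proof}[Proof of Theorem C]
The $2$-reduced simplicial set $Y$ associated with $K$ consists of the singular simplices of $|K|$ whose $1$-skeleton is sent to the base point. As $K$ is $1$-connected, $Y$ is a deformation retract of the singular complex. So there is a weak equivalence $K\to Y$. Proposition \ref{reduce} and Theorem \ref{quillen} give quasi-isomorphisms
$$(\fL(K),\partial_a)\stackrel{\simeq}{\longrightarrow}\bL(Y)\stackrel{\simeq}{\longrightarrow}\lambda(Y).$$
The last assertion follows from Quillen's isomorphism $H_n(\lambda(Y))\cong\pi_{n+1}(Y)\otimes\Q$ for $2$-reduced $Y$ \cite[Theorem I]{Qu}.
\end{proof}

\section{Comparison with the Sullivan realization}\label{s6}

Let $\Omega_q$ be the algebra of polynomial forms on $\Delta^q$, with the $j$-forms placed in degree $-j$. For a DGL $L$, put
$$\Omega_q\ctimes L=\varprojlim_r\,\Omega_q\otimes L/F^r,\qquad \MC_\bullet(L)=\MC(\Omega_\bullet\ctimes L).$$
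A surjection of nilpotent DGL's induces a Kan fibration on $\MC_\bullet$ \cite[Proposition 4.7]{Ge}. So $\MC_\bullet(L)$, as the limit of a tower of fibrations, is a Kan complex.

The simplicial set $\langle L\rangle$ is a Kan complex too. Indeed, by (F3), $\fL_n$ is freely generated by the simplices of any given horn together with $x_n$ and $\partial x_n$. A morphism defined on the horn extends by sending these two elements to zero.

\begin{theorem}\label{MC}
For every DGL $L$, the simplicial sets $\langle L\rangle$ and $\MC_\bullet(L)$ are homotopy equivalent.
\end{theorem}

\begin{proof}
Consider the bisimplicial set $X_{p,q}=\DGL(\fL_p,\Omega_q\ctimes L)$. We have $X_{\bullet,0}=\langle L\rangle$ and $X_{0,\bullet}=\MC_\bullet(L)$. We show that the degeneracy maps $X_{\bullet,0}\to X_{\bullet,q}$ and $X_{0,\bullet}\to X_{p,\bullet}$ are weak equivalences.

Fix $q$, and let $\varepsilon\colon\Omega_q\ctimes L\to L$ be evaluation at a vertex. It is surjective. By the Poincar\'e lemma, its kernel $I$ has every $\gr^rI$ acyclic. Suppose given a morphism $h\colon\fL_n\to L$ and a lift of it to $\Omega_q\ctimes L$ defined on $\fL(\dot\Delta^n)$. Lift $h(x_n)$ arbitrarily. The error lies in $I$, so Lemma \ref{lift} corrects this to a DGL lift of $h$. Thus $\langle\varepsilon\rangle\colon X_{\bullet,q}\to X_{\bullet,0}$ is a trivial fibration, and its section $X_{\bullet,0}\to X_{\bullet,q}$ is a weak equivalence.

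Fix $p$, and let $\tau$ run over the faces of $\Delta^p$ of positive dimension that contain the vertex $0$. The elements $a_0$, $a_\tau$ and $da_\tau$ form a basis of $V(\Delta^p)$. By (F3), $\fL_p$ is freely generated by $a_0$, the $a_\tau$ and the $\partial a_\tau$. Therefore
$$X_{p,\bullet}\cong\MC_\bullet(L)\times\prod_\tau(\Omega_\bullet\ctimes L)_{|a_\tau|}.$$
Each factor indexed by a $\tau$ is a simplicial module over the simplicial ring of $0$-forms. In that ring, the coordinate function on $\Delta^1$ is an edge from $0$ to $1$, and multiplication by this edge contracts the module. So the projection $X_{p,\bullet}\to X_{0,\bullet}$ is a weak equivalence, and so is its section $X_{0,\bullet}\to X_{p,\bullet}$.

A levelwise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals \cite[Chapter IV, \S1]{GJ}. We get weak equivalences
$$\langle L\rangle\longrightarrow\operatorname{diag}X\longleftarrow\MC_\bullet(L).$$
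The two ends are Kan complexes, hence homotopy equivalent.
\end{proof}

\begin{proof}[Proof of Theorem D]
The filtration of each finite dimensional space $L_k$ reaches zero, so $\Omega_q\ctimes L=\Omega_q\otimes L$. The algebra $\mathcal C^*(L)$ is free commutative on the dual of $sL$. A morphism of graded algebras $\mathcal C^*(L)\to\Omega_q$ is thus an element of degree $-1$ of $\Omega_q\otimes L$. By the definition of the cochain differential, it is a chain map exactly when this element is Maurer--Cartan (cf.\ \cite[Proposition 1.1]{Ge}). Hence $\langle\mathcal C^*(L)\rangle_S=\MC_\bullet(L)$, and Theorem \ref{MC} applies.
\end{proof}

The same proof allows negative degrees, for any $L$ of finite type whose cochain algebra is defined as the free commutative algebra on the dual of $sL$.

\section{The Malcev Lie algebra of the fundamental group}\label{s7}

The Malcev Lie algebra of a finitely generated group $\pi$ is characterized as follows. It is the inverse limit $\mathfrak m$ of finite dimensional nilpotent Lie algebras for which
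$$\operatorname{Hom}_{\mathrm{cont}}(\mathfrak m,\mathfrak g)\cong\operatorname{Hom}(\pi,(\mathfrak g,*)),$$
naturally in the finite dimensional nilpotent Lie algebra $\mathfrak g$.

\begin{proof}[Proof of Theorem E]
Let $Y$ be the quotient of $K$ by a maximal tree. By Proposition \ref{reduce}, $H_0(\fL(K),\partial_a)\cong H_0(\bL(Y))$.

The DGL $\bL(Y)$ is non-negatively graded, and $\bL(Y)_0$ is the free complete Lie algebra on the nondegenerate edges. The space $\bL(Y)_1$ is spanned topologically by the elements $\ad_{e_1}\cdots\ad_{e_k}(a_\tau)$, where the $e_i$ are edges and $\tau$ is a $2$-simplex. By \eqref{reduced}, the boundary of such an element is $\ad_{e_1}\cdots\ad_{e_k}(r_\tau)$, where
$$r_\tau=a_{d_2\tau}*a_{d_0\tau}*(-a_{d_1\tau}).$$
As $Y$ is finite, $\partial\colon\bL(Y)_1\to\bL(Y)_0$ is a continuous linear map between products of finite dimensional spaces, so its image is closed. This image is therefore the closed ideal generated by the $r_\tau$.

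It follows that $H_0(\bL(Y))$ is an inverse limit of finite dimensional nilpotent Lie algebras. A continuous morphism from it to $\mathfrak g$ is a function $f$ from the edges of $Y$ to $\mathfrak g$, zero on the degenerate edge, such that $f(d_1\tau)=f(d_2\tau)*f(d_0\tau)$ for every $2$-simplex $\tau$. By the edge-path presentation of $\pi_1(Y)=\pi_1(K)$, these functions are exactly the homomorphisms $\pi_1(K)\to(\mathfrak g,*)$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Ad} J. F. Adams, \emph{On the cobar construction}, Proc. Nat. Acad. Sci. U.S.A. 42 (1956), 409--412.

\bibitem{Ba} R. Bandiera, \emph{Descent of Deligne--Getzler $\infty$-groupoids}, preprint, 2017.

\bibitem{Be} A. Berglund, \emph{On exponential groups and Maurer--Cartan spaces}, arXiv:2305.06904.

\bibitem{BFMT1} U. Buijs, Y. F\'elix, A. Murillo and D. Tanr\'e, \emph{Lie models of simplicial sets and representability of the Quillen functor}, Israel J. Math. 238 (2020), 313--358. References are to arXiv:1508.01442.

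\bibitem{BFMT2} U. Buijs, Y. F\'elix, A. Murillo and D. Tanr\'e, \emph{The infinity Quillen functor, Maurer--Cartan elements and DGL realizations}, arXiv:1702.04397.

\bibitem{BFMT3} U. Buijs, Y. F\'elix, A. Murillo and D. Tanr\'e, \emph{Lie Models in Topology}, Progress in Mathematics 335, Birkh\"auser, 2020.

\bibitem{CG} X. Z. Cheng and E. Getzler, \emph{Transferring homotopy commutative algebraic structures}, J. Pure Appl. Algebra 212 (2008), 2535--2542.

\bibitem{DK} W. G. Dwyer and D. M. Kan, \emph{Function complexes in homotopical algebra}, Topology 19 (1980), 427--440.

\bibitem{EM} S. Eilenberg and S. Mac Lane, \emph{Acyclic models}, Amer. J. Math. 75 (1953), 189--199.

\bibitem{FFM} Y. F\'elix, M. Fuentes and A. Murillo, \emph{All known realizations of complete Lie algebras coincide}, Algebr. Geom. Topol. 25 (2025), 1155--1167.

\bibitem{FT} Y. F\'elix and D. Tanr\'e, \emph{Spatial realization of a Lie algebra and the bar construction}, Theory Appl. Categ. 36 (2021), 201--205.

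\bibitem{Ge} E. Getzler, \emph{Lie theory for nilpotent $L_\infty$-algebras}, Ann. of Math. 170 (2009), 271--301.

\bibitem{GJ} P. G. Goerss and J. F. Jardine, \emph{Simplicial Homotopy Theory}, Progress in Mathematics 174, Birkh\"auser, 1999.

\bibitem{LS} R. Lawrence and D. Sullivan, \emph{A formula for topology/deformations and its significance}, Fund. Math. 225 (2014), 229--242.

\bibitem{Ma} M. Majewski, \emph{Rational homotopical models and uniqueness}, Mem. Amer. Math. Soc. 143 (2000), no. 682.

\bibitem{Qu} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969), 205--295.

\bibitem{RN} D. Robert-Nicoud, \emph{Representing the deformation $\infty$-groupoid}, arXiv:1702.02529.

\bibitem{Su} D. Sullivan, appendix to T. Tradler and M. Zeinalian, \emph{Infinity structure of Poincar\'e duality spaces}, Algebr. Geom. Topol. 7 (2007), 233--260.

\bibitem{Sz} R. H. Szczarba, \emph{The homology of twisted cartesian products}, Trans. Amer. Math. Soc. 100 (1961), 197--216.

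\end{thebibliography}

\end{document}
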